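# A Myhill–Nerode theorem for deterministic two-tape automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burjons, Frei and Raszyk characterized the finite-valued transducers that have an equivalent deterministic two-tape automaton. They asked for a characterization, and for a construction, for arbitrary transducers. We answer both questions. A rational relation is deterministic if and only if a canonical right congruence on input words has finite index. Equivalently, the relation has a property we call bounded cuts. Given the bound, we construct the automaton. Without the bound no algorithm can do so, and the existence problem is $\Sigma^0_2$-complete, even for unary output.

## 1. Introduction

A *transducer* is a nondeterministic finite automaton whose transitions are labelled by pairs in $\Sigma^*\times\Gamma^*$. The relations that transducers accept are called *rational*. An *NFT* is a transducer in which every transition reads exactly one input letter. We call a transducer *verifiable* if its relation is recognized by a deterministic one-way two-tape automaton with endmarkers (2t-DFA).

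### Previous results

Fischer and Rosenberg [4] proved that verifiability is undecidable. Pelletier and Sakarovitch [13] characterized 2t-DFAs by the form of their matrix representations. Carton, Choffrut and Grigorieff [3] settled the case in which all alphabets are unary. The more recent algorithms of Bergsträßer and Ganardi [1] concern relations that are already given as deterministic or synchronous.

To our knowledge, the best criterion for general alphabets is that of Burjons, Frei and Raszyk [2]. An NFT has *bounded trailing* if there is a $\tau$ such that $|v|\le\tau$ for any two accepting runs
$$q_0\xrightarrow{a/uv}q_1\xrightarrow{b_1/w_1}f_1,\qquad q_0\xrightarrow{a/u}q_2\xrightarrow{b_2/vw_2}f_2. \tag{T}$$
They prove that a **finite-valued** NFT is verifiable if and only if it has bounded trailing. They also construct the automaton from $\tau$ and show that the criterion is undecidable. For general NFTs they show that the criterion fails, and they leave open both a characterization and a method of construction.

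### New results

Let $\dashv$ be an endmarker, and put $\bar\Sigma=\Sigma\cup\{\dashv\}$ and $\bar\Gamma=\Gamma\cup\{\dashv\}$. The *residuals* of a set $S\subseteq\bar\Sigma^*\times\bar\Gamma^*$ are
$$S[u,v]=\{(x,z):(ux,vz)\in S\}.$$
Its *rows* are the languages $S(x,\cdot)=\{z:(x,z)\in S\}$. Its *columns* $S(\cdot,z)$ are defined symmetrically. Rational relations have regular rows and columns.

For $R\subseteq\Sigma^*\times\Gamma^*$ put $\hat R=\{(x{\dashv},w{\dashv}):(x,w)\in R\}$, and write $R[u,v]$ for $\hat R[u,v]$.

**Definition.** For $a,a'\in\Sigma^*$, write $a\preceq a'$ if there is a $t$ with the following property. Whenever $(ax,w)\in R$, there are a prefix $y$ of $w{\dashv}$ and a word $v\in\bar\Gamma^{\le t}$ such that $R[a,y]=R[a',v]$. Write $a\approx a'$ if $a\preceq a'$ and $a'\preceq a$.

Thus $a\preceq a'$ means that replacing $a$ by $a'$ can be compensated by replacing a prefix of the output with a short word. We will see that $\approx$ is a right congruence. For $R=L\times\{\varepsilon\}$ it is the Nerode congruence of $L$.

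**Theorem 1 (characterization).** Let $R$ be a rational relation or, more generally, any relation with regular rows and columns. The following are equivalent.

1. A 2t-DFA recognizes $R$.
2. *(Bounded cuts.)* There is a $t$ such that, whenever $(ax,w)\in R$, some prefix $y$ of $w{\dashv}$ satisfies $R[a,y]=R[p,v]$ for some $p\in\Sigma^{\le t}$ and $v\in\bar\Gamma^{\le t}$. We call $t$ a *cut bound*.
3. *(No fooling sequence.)* There is no infinite sequence of pairs $(a_i,w_i)\in\Sigma^*\times\Gamma^*$ for which the sets $K(a_i,w_i)$ are pairwise disjoint, where $K(a,w)=\{R[a,y]: y\text{ a prefix of }w{\dashv}\}$.
4. *(Finite index.)* The right congruence $\approx$ has finite index.
5. *(Shortening.)* For some $k\ge1$, every $a\in\Sigma^k$ satisfies $a\preceq a'$ for some shorter word $a'$.

These conditions prescribe no schedule for the two heads. The cuts $y$ may be arbitrarily long, need not form a regular set, and may move backwards as $a$ grows. Condition 5, an analogue of Jaffe's pumping criterion [8], involves only finitely many input prefixes.

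**Theorem 2 (construction).** Given a transducer $T$ and a cut bound $t\ge1$ for its relation, one can construct an equivalent 2t-DFA. If $T$ has $n$ states and each transition reads at most one letter per tape, the automaton has $2^{O(nm^2)}$ states, where $m=|\Sigma^{\le t}|\cdot|\bar\Gamma^{\le 2t}|$.

**Theorem 3 (optimality).** The following hold even for NFTs with binary input, unary output, and at most $2|x|+1$ outputs on each input $x$.

- (a) Verifiability is $\Sigma^0_2$-complete.
- (b) No algorithm turns every verifiable NFT into an equivalent 2t-DFA, even if it may diverge on the other NFTs.

By (b), the bound cannot be omitted from Theorem 2. By (a), no criterion of the form "there is a $t$ with $\varphi(T,t)$", with $\varphi$ decidable, characterizes verifiability.

Bounded trailing is a criterion of that form. Indeed, in a violation of (T) with $a$ shortest, the two outputs differ along $a$ by at most $\tau$ plus the output of one transition, so a finite search detects the violation.

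Finally, we recover the characterization of [2] under a weaker hypothesis.

**Theorem 4.** Let $T$ be an NFT. Suppose that, for some $k$, no $k$ distinct outputs have infinitely many common inputs. Then $T$ is verifiable if and only if it has bounded trailing.

This covers all finite-valued NFTs and also infinite-valued ones, such as those for $\{(0^{|w|},w):w\in\{0,1\}^*\}$.

### Examples

The counterexample of [2] is a verifiable NFT with unbounded trailing, for $R=\{(0^i,0^j):j\le 2i\}$. Here $R[0,00]=R[\varepsilon,\varepsilon]$ and $R[0,{\dashv}]=R[0,0{\dashv}]=R[\varepsilon,{\dashv}]$. So $0\approx\varepsilon$, and the index is one.

For $R=\{(0^i,0^j):i\le j\le 2i\}$, the pairs $(0^i,0^{2i})$ form a fooling sequence. Indeed, $R[0^i,0^j]$ determines both $i-j$ and $2i-j$, and $R[0^i,0^{2i}{\dashv}]=\{(0^h{\dashv},\varepsilon):h\le i\}$.

Finite index alone does not imply determinism. Both regularity hypotheses in Theorem 1 are needed.

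- If $L$ is not regular, then $\Sigma^*\times L$ has regular columns and index one, but has no 2t-DFA.
- On $\{c,d\}^*$ let $\nu(x)=|x|_c-|x|_d$, and let $R=\{(x,w):w\in c^*\cup d^*,\ \nu(w)=\nu(x)\}$. The rows are singletons. The column of $\varepsilon$ is not regular, so there is no 2t-DFA. For $j\ge1$, the residuals $R[a,c^j]$ and $R[a,d^j]$ depend only on $j-\nu(a)$ and $j+\nu(a)$, respectively. For $w\in c^*\cup d^*$, the residual $R[a,w{\dashv}]$ depends only on $\nu(w)-\nu(a)$. Cutting each output after $|a|+|a'|+1$ letters, or after $\dashv$ if it is shorter, shows that $a\preceq a'$ for all $a,a'$. So the index is again one.

## 2. Tools

### Automata

A 2t-DFA has input states, output states, accepting states and rejecting states. An input state has one transition for each letter of $\bar\Sigma$, and an output state has one for each letter of $\bar\Gamma$. The automaton runs on $(x{\dashv},w{\dashv})$ until it reaches an accepting or rejecting state. It must never try to read past an endmarker, and it accepts only after reading both endmarkers. This is equivalent to the model of [2], since the scanned letters can be kept in the state.

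Let $A_q$ be the set of labels of paths from state $q$ to an accepting state. If the automaton recognizes $R$ and is in state $q$ after reading $(u,v)$, then $R[u,v]=A_q$.

A nonempty residual $R[u,v]$ reveals which of $u,v$ end in $\dashv$: exactly the corresponding components of its members are empty words.

### Coverings

Let $\mathcal F$ be a family of subsets of $\bar\Sigma^*\times\bar\Gamma^*$. We say that $S$ is *covered* by $\mathcal F$ if, for every $(x,z)\in S$, some prefix $c$ of $z$ has $S[\varepsilon,c]\in\mathcal F$. In particular, each member of $\mathcal F$ is covered by $\mathcal F$.

Symmetrically, $S$ is *input-covered* by $\mathcal F$ if, for every $(x,z)\in S$, some prefix $c$ of $x$ has $S[c,\varepsilon]\in\mathcal F$.

**Lemma 5.** Let $S$ be covered by $\mathcal F$.

- (a) If every member of $\mathcal F$ is covered by $\mathcal G$, then so is $S$.
- (b) $S[u,\varepsilon]$ is covered by $\{G[u,\varepsilon]:G\in\mathcal F\}$.
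- (c) $S[\varepsilon,v]$ is covered by $\{G[\varepsilon,v']:G\in\mathcal F,\ v'\text{ a suffix of }v\}$. If no proper prefix $c$ of $v$ has $S[\varepsilon,c]\in\mathcal F$, then $S[\varepsilon,v]$ is covered by $\mathcal F$ itself.

*Proof.* Parts (a) and (b) follow from $S[u,v][u',v']=S[uu',vv']$. For (c), let $(x,z)\in S[\varepsilon,v]$, and take a prefix $c$ of $vz$ with $G=S[\varepsilon,c]\in\mathcal F$. If $c=vc'$, then $S[\varepsilon,v][\varepsilon,c']=G$. Otherwise $c$ is a proper prefix of $v$, say $v=cv'$, and $S[\varepsilon,v]=G[\varepsilon,v']$. ∎

The statement $a\preceq a'$ says that $R[a,\varepsilon]$ is covered by finitely many residuals of the form $R[a',v]$. So $\preceq$ is reflexive. It is transitive by (a) and (c), and compatible with right concatenation by (b). Hence $\approx$ is a right congruence.

Put
$$\mathcal F_t=\{R[p,v]:p\in\Sigma^{\le t},\ v\in\bar\Gamma^{\le t}\}.$$
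Then $t$ is a cut bound exactly when $\mathcal F_t$ covers $R[a,\varepsilon]$ for every $a\in\Sigma^*$.

### Linear algebra

Following Harju and Karhumäki [5], we work over a division ring. We use two classical facts.

- Every free group has a total order invariant under left and right multiplication [11].
- For a group with such an order, the formal series with rational coefficients and well-ordered support form a division ring [9, 12].

Order the free group on $\bar\Gamma$ by exponent sum, breaking ties with an invariant order. The resulting order is invariant. It well-orders $\bar\Gamma^*$, since there are finitely many words of each length. So the ring $\mathbb Q\langle\langle\bar\Gamma\rangle\rangle$ of all power series in noncommuting variables embeds in a division ring $D$.

To $S\subseteq\bar\Sigma^*\times\bar\Gamma^*$ associate the function
$$f_S:\bar\Sigma^*\to D,\qquad f_S(x)=\sum_{z\in S(x,\cdot)}z.$$
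This function determines $S$. All spans and dimensions below refer to the left $D$-vector space of functions $\bar\Sigma^*\to D$.

**Lemma 6.** If $S$ is covered by a finite family $\mathcal F$, then $f_S$ lies in the span of $\{f_G:G\in\mathcal F\}$.

*Proof.* Let $C$ be the set of prefix-minimal words $c$ with $S[\varepsilon,c]\in\mathcal F$. For every $(x,z)\in S$, exactly one prefix of $z$ lies in $C$. Hence
$$f_S(x)=\sum_{G\in\mathcal F}\Big(\sum_{c\in C,\ S[\varepsilon,c]=G}c\Big)f_G(x).$$
The coefficients are power series that do not depend on $x$. ∎

A *test set* for a space $V$ of functions is a set of arguments on which no nonzero member of $V$ vanishes identically.

**Lemma 7.** Let $\dim V\le m$.

- (a) Every test set for $V$ contains a test set of size at most $m$.
- (b) Suppose that all members of $V$ vanish outside $\Sigma^*{\dashv}$, and that $V$ is closed under the shifts $f\mapsto(x\mapsto f(\sigma x))$ for $\sigma\in\Sigma$. Then $\Sigma^{<m}{\dashv}$ is a test set for $V$.

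*Proof.* (a) While some nonzero $f\in V$ vanishes on the arguments chosen so far, add an argument from the given test set at which $f$ is nonzero. Each step lowers the dimension of the subspace that vanishes on the chosen arguments.

(b) This is Schützenberger's argument [14]. Let $V_\ell$ consist of the members of $V$ that vanish on $\Sigma^{<\ell}{\dashv}$. A function $f\in V$ lies in $V_{\ell+1}$ exactly when $f({\dashv})=0$ and all its shifts lie in $V_\ell$. So the chain $V=V_0\supseteq V_1\supseteq\cdots$ is constant from its first equality on. Its intersection is $0$, hence $V_m=0$. ∎

**Lemma 8 (finiteness).** Let $\mathcal S$ be a family of relations, all covered by one finite family. If $\{S(x,\cdot):S\in\mathcal S\}$ is finite for each $x$, then $\mathcal S$ is finite. The same holds with "input-covered" and columns.

*Proof.* By Lemma 6, all the functions $f_S$ lie in one finite-dimensional space. By Lemma 7(a), this space has a finite test set $X$. So each $S\in\mathcal S$ is determined by its rows at $X$, and each of these rows has finitely many possible values. The second statement follows by exchanging the tapes. ∎

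## 3. From bounded cuts to an automaton

We prove Theorem 2 and the implication 2 ⇒ 1. Let $R$ have regular rows and cut bound $t\ge1$.

### A finite-dimensional space

Let $V$ be the span of the functions $f_{R[u,y]}$ with $u\in\Sigma^*$ and $|y|\le t$. We say that a residual $S$ *lies in* $V$ if $f_S\in V$. In particular, every member of $\mathcal F_t$ lies in $V$.

By Lemma 5(c), each of the spanning residuals is covered by
$$\{R[p,v]:p\in\Sigma^{\le t},\ v\in\bar\Gamma^{\le 2t}\}.$$
Lemma 6 therefore gives $\dim V\le m$. The space $V$ is closed under shifts, and its members vanish outside $\Sigma^*{\dashv}$. By Lemma 7 it has a test set $X\subseteq\Sigma^{<m}{\dashv}$ with $|X|\le m$.

Call a pair $(a,y)$ with $a\in\Sigma^*$ *good* if $R[a,y]\in\mathcal F_t$. Call it *ready* if $(a,c)$ is good for some prefix $c$ of $y$. Lemmas 5(c) and 6 give:

> (∗) If $(a,c)$ is not good for any proper prefix $c$ of $y$, then $R[a,y]$ lies in $V$.

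### A strategy for the heads

Consider the following strategy, which for now has unlimited memory. Having read $(u,y)$, it acts as follows.

1. If $R[u,y]=\emptyset$, it rejects. If $R[u,y]=\{(\varepsilon,\varepsilon)\}$, it accepts.
2. Otherwise, if $u\in\Sigma^*$ and $(u,y)$ is ready, it reads from the input tape.
3. Otherwise, it reads from the output tape.

The strategy never reads past an endmarker. This is clear for the input tape. Suppose that $y$ ends in $\dashv$ and rule 1 does not apply. Then $u\in\Sigma^*$ and $R[u,y]\neq\emptyset$, so $(u,y)$ is ready because $t$ is a cut bound.

Call a pair *visited* if the strategy reaches it on some tape contents.

**Claim A.** If $(a,y)$ is visited and $a\in\Sigma^*$, then $R[a,y]$ lies in $V$.

*Proof.* If the pair is not ready, apply (∗). For ready visited pairs we show, by induction on the number of moves, that $(a_0,y)$ is good for some prefix $a_0$ of $a$.

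The initial pair is good. If the last move was on the output tape, the previous pair was not ready, so $(a,y)$ itself is good. If the last move was on the input tape, the previous pair was ready and had the same $y$, so the induction hypothesis applies.

Now write $a=a_0u$ and $R[a_0,y]=R[p,v]$ with $p\in\Sigma^{\le t}$ and $|v|\le t$. Then $R[a,y]=R[pu,v]$, which lies in $V$. ∎

**Claim B.** If $(a\sigma,y)$ is visited, with $\sigma\in\bar\Sigma$, then $R[a\sigma,y]=R[p\sigma,v]$ for some $p\in\Sigma^{\le t}$ and some $v\in\bar\Gamma^*$.

*Proof.* The letter $\sigma$ was read at a ready pair. So $y=cy'$ with $R[a,c]=R[p,v']$ for some $p\in\Sigma^{\le t}$ and some $v'$. Take $v=v'y'$. ∎

### Finitely many residuals are visited

Let $(a,y)$ be visited, with $a\in\Sigma^*$. By Claim B, or trivially if $a=\varepsilon$, its residual equals $R[p,v]$ for some $p\in\Sigma^{\le t+1}$. By Claim A, this residual is determined by its rows at $X$. These rows are the left quotients
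$$v^{-1}\hat R(px,\cdot),\qquad x\in X,$$
of finitely many fixed regular languages. So there are finitely many such residuals.

If $(a{\dashv},y)$ is visited, Claim B shows that its residual is $\{\varepsilon\}\times v^{-1}\hat R(p{\dashv},\cdot)$ for some $p\in\Sigma^{\le t}$. There are finitely many of these as well.

Take the visited residuals as states, with initial state $R[\varepsilon,\varepsilon]$. For each state $S$ choose one visited pair with residual $S$, and let $S$ act as the strategy does at that pair. Reading an input letter $\sigma$ leads to $S[\sigma,\varepsilon]$, and reading an output letter $\gamma$ leads to $S[\varepsilon,\gamma]$. These are again visited residuals.

After reading $(u,y)$, this automaton is in state $R[u,y]$. It never reads past an endmarker, because a nonempty residual reveals which endmarkers have been read. It therefore halts, and its answer is correct by rule 1. This proves 2 ⇒ 1.

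### Size

Let $R$ be given by $T$ as in Theorem 2. For $x\in\Sigma^*$, the row $\hat R(x{\dashv},\cdot)$ is accepted by an effectively constructible NFA with $\varepsilon$-moves and $n(|x|+1)+1$ states.

The count above uses only rows with $|x|\le t+m<2m$. Each of them has at most $2^{2nm+1}$ left quotients. Since $|\Sigma^{\le t+1}|\le m^2$, the number of states is at most
$$m^2\,2^{m(2nm+1)}+m\,2^{2nm+1}=2^{O(nm^2)}.$$

### Effectiveness

Equality of arbitrary residuals is undecidable, but the construction needs only special cases. Consider two relations, each of which lies in $V$ or has the form $\{\varepsilon\}\times L$. They are equal exactly when their rows agree at all words of $\{\varepsilon\}\cup\Sigma^{<m}{\dashv}$. For residuals of $R$, this amounts to finitely many NFA equivalence tests. So we can compare visited residuals and apply rule 1.

To decide whether $(a,y)$ is ready, examine the prefixes $c$ of $y$ in order of length, stopping at the first good pair $(a,c)$. By (∗), every residual examined lies in $V$. It can therefore be compared with each member of $\mathcal F_t$.

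The algorithm explores the visited pairs from $(\varepsilon,\varepsilon)$ and expands a pair only if its residual is new. It terminates by the count above, and the expanded pairs serve as the chosen representatives. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

We have proved 2 ⇒ 1.

**1 ⇒ 2.** Let an $N$-state 2t-DFA recognize $R$, and let $(ax,w)\in R$. At some moment the automaton has read exactly $(a,y)$, for a prefix $y$ of $w{\dashv}$. Its current state is also reached by a path with fewer than $N$ transitions, labelled $(p,v)$, say. Then $R[p,v]=R[a,y]\ne\emptyset$, so $p\in\Sigma^*$. Thus $N$ is a cut bound.

**2 ⇒ 3.** If $(ax,w)\in R$ for some $x$, then $K(a,w)$ meets $\mathcal F_t$. Otherwise $K(a,w)$ contains the empty relation. So every $K(a,w)$ meets the finite family $\mathcal F_t\cup\{\emptyset\}$.

**3 ⇒ 2.** Choose pairwise disjoint sets $K(a,w)$ for as long as possible. By assumption this process stops. The union of the chosen sets is finite, so it is contained in some $\mathcal F_t$. It meets every $K(a,w)$, so $t$ is a cut bound.

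**2 ⇒ 4.** Let $P(a)$ be the set of members of $\mathcal F_t$ that have the form $R[a,y]$. Then $P(a)$ covers $R[a,\varepsilon]$. Hence $P(a)=P(a')$ implies $a\approx a'$, and the index is at most $2^{|\mathcal F_t|}$.

**4 ⇒ 5.** Choose a representative of each class, and take $k$ larger than all their lengths.

**5 ⇒ 2.** Repeatedly shortening the input treats the output tape as a stack: each step removes a prefix and pushes a short word. We must show both that the removal needs only finite memory and that the pushed words carry only finite information. We use Lemma 8 once for each purpose. The second use plays a role similar to that of Stearns' bound for pushdown automata accepting regular languages [16].

Since $\Sigma^k$ is finite, there is a $t$ such that every $R[a,\varepsilon]$ with $a\in\Sigma^k$ is covered by the finite family
$$\mathcal B=\{R[p,v]:p\in\Sigma^{<k},\ v\in\bar\Gamma^{\le t}\}.$$
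Define
$$\begin{aligned}
\mathcal P&=\{R[p,v]:p\in\Sigma^{<k},\ v\in\bar\Gamma^*\},\\
\mathcal Q&=\{R[u,y]:u\in\Sigma^*,\ y\in\bar\Gamma^{\le t}\},\\
\mathcal E&=\{R[a,v]:a\in\Sigma^k,\ v\in\bar\Gamma^*,\ R[a,c]\notin\mathcal B\text{ for all prefixes }c\text{ of }v\},\\
\mathcal Z&=\{R[p{\dashv},v]:p\in\Sigma^{<k},\ v\in\bar\Gamma^*\}.
\end{aligned}$$
We first observe that
$$S\in\mathcal P,\ \sigma\in\Sigma\quad\Longrightarrow\quad S[\sigma,\varepsilon]\in\mathcal P\cup\mathcal E. \tag{†}$$
Indeed, let $S=R[p,v]$ with $|p|<k$. The claim is clear if $|p\sigma|<k$. If $|p\sigma|=k$ and $R[p\sigma,v]\notin\mathcal E$, then $v=cv'$ with $R[p\sigma,c]=R[p',y]$ for some $p'\in\Sigma^{<k}$. Hence $R[p\sigma,v]=R[p',yv']\in\mathcal P$.

*Step 1: $\mathcal E$ and $\mathcal Z$ are finite.* By Lemma 5(c), every member of $\mathcal E$ is covered by $\mathcal B$. Its row at $x$ is a left quotient of one of the finitely many regular languages $\hat R(ax,\cdot)$ with $a\in\Sigma^k$. So $\mathcal E$ is finite by Lemma 8. Each member of $\mathcal Z$ is $\{\varepsilon\}\times v^{-1}\hat R(p{\dashv},\cdot)$ with $|p|<k$, so $\mathcal Z$ is finite too.

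*Step 2: every $S\in\mathcal P$ is input-covered by $\mathcal E\cup\mathcal Z$.* Every member of $S$ has the form $(x{\dashv},z)$ with $x\in\Sigma^*$. Suppose that no prefix $x'$ of $x$ has $S[x',\varepsilon]\in\mathcal E$. Then repeated use of (†) gives $S[x,\varepsilon]\in\mathcal P$, and so $S[x{\dashv},\varepsilon]\in\mathcal Z$.

*Step 3: $\mathcal H=\mathcal P\cap\mathcal Q$ is finite.* By Steps 1 and 2, all its members are input-covered by one finite family. The column at $z$ of a member of $\mathcal Q$ is a left quotient of one of the finitely many regular languages $\hat R(\cdot,yz)$ with $|y|\le t$. Apply the second form of Lemma 8.

*Step 4: $\mathcal H$ covers every $R[a,\varepsilon]$.* Note that $R[\varepsilon,\varepsilon]\in\mathcal B\subseteq\mathcal H$. Let $S\in\mathcal H$ and $\sigma\in\Sigma$. Then $S[\sigma,\varepsilon]$ belongs to $\mathcal Q$. By (†) it therefore belongs to $\mathcal H$ or to $\mathcal E$. In both cases it is covered by $\mathcal H$. The assertion follows by induction on $|a|$, using Lemma 5(a) and (b).

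Since $\mathcal H$ is finite, it is contained in some $\mathcal F_{t'}$. This $t'$ is a cut bound. ∎

## 5. Proof of Theorem 3

Verifiability is in $\Sigma^0_2$. It says that there is a 2t-DFA that agrees with $T$ on every pair, and agreement on a given pair is decidable.

For the lower bounds we combine Hartmanis' method of invalid computations [6] with a unary length test in the spirit of Ibarra [7].

### Counter machines

We use deterministic counter machines. Depending on which counters are zero, a non-halting instruction changes each counter by $-1$, $0$ or $1$ and selects the next instruction. Counters stay nonnegative, and the input is placed in the first counter.

These machines effectively simulate Turing machines [10]. Hence halting on input $0$ is undecidable, and halting on only finitely many inputs is $\Sigma^0_2$-complete [15].

Encode the configuration with instruction number $i$ and counter values $n_1,\dots,n_r$ as $0^i10^{n_1}1\cdots0^{n_r}1$. Encode a computation by concatenating its configurations. Let $L_M\subseteq\{0,1\}^+$ be the set of codes of halting computations of $M$, and put
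$$R_M=\{(x,b^j):x\in\{0,1\}^*,\ j\le2|x|\}\setminus\{(x,b^{|x|}):x\in L_M\}.$$

**Lemma 9.** An NFT for $R_M$ can be computed from $M$.

*Proof.* Call a word *well formed* if it is a sequence of configuration codes such that the first is initial, the last and only the last is halting, and each later instruction number is the one selected by the preceding configuration. This is a regular condition.

A well-formed word lies outside $L_M$ exactly when some counter has values $i,j$ in consecutive configurations with $j-i\ne\delta$. Here $\delta\in\{-1,0,1\}$ is the prescribed change.

The NFT chooses one of four branches.

1. Write $\varepsilon$ or $b$ on each letter, and $\varepsilon$ at least once.
2. Write $b$ or $bb$ on each letter, and $bb$ at least once.
3. Write $b$ on each letter, and check that $x$ is not well formed.
4. Check that $x$ is well formed. Guess a counter and two consecutive configurations, and mark some zeros in the two corresponding blocks. Check that the numbers $e,e'$ of unmarked zeros in these blocks satisfy $\min(e,e')=0$ and $e'-e\ne\delta$. This requires counting only up to $2$. Write $\varepsilon$ on marked zeros of the first block, $bb$ on marked zeros of the second block, and $b$ on all other letters.

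No branch writes more than $2|x|$ letters. Branches 1 and 2 produce exactly the lengths in $[0,2|x|]$ other than $|x|$.

Branch 4 produces length $|x|$ exactly when it marks equally many zeros in both blocks. In that case $j-i=e'-e\ne\delta$. Conversely, if $j-i\ne\delta$, marking $\min(i,j)$ zeros in each block passes the check. So $b^{|x|}$ is produced exactly when $x\notin L_M$. ∎

**Lemma 10.** If $L_M$ is finite, then a 2t-DFA recognizes $R_M$. If an $N$-state 2t-DFA recognizes $R_M$, then every word of $L_M$ is shorter than $4N$.

*Proof.* The relation $\{(x,b^j):j\le2|x|\}$ has a 2t-DFA. Finitely many pairs can be removed from it by remembering the tape contents up to a fixed length. This proves the first statement.

For the second, write $R=R_M$. For all sufficiently long $x'$, the longest word in row $x'{\dashv}$ of $R[a,b^j]$ is $b^{2|a|+2|x'|-j}{\dashv}$. So this residual is nonempty and determines $2|a|-j$.

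Every reachable state is reachable in fewer than $N$ moves. Hence, whenever the automaton has read a pair $(a,b^j)$ without endmarkers,
$$\big|\,2|a|-j\,\big|<2N.$$

Let $x\in L_M$ and $\ell=|x|$, and run the automaton on $(x,b^\ell)$. It cannot stop before reading an endmarker, since the residuals above are nonempty. Let $(a,b^j)$ be what it has read just before its first endmarker.

If that endmarker is on the input tape, then $a=x$, and $\ell\le2\ell-j<2N$.

Otherwise $j=\ell$, so $|a|<\ell/2+N$. Consider a prefix $a'$ of $x$ that extends $a$. The residual $R[a',b^\ell{\dashv}]$ omits $(x'{\dashv},\varepsilon)$ when $a'x'=x$, and contains $(x'{\dashv},\varepsilon)$ for every longer $x'$. So these $\ell-|a|+1$ residuals are nonempty and distinct. The automaton must pass through all of them, which gives $\ell-|a|<N$. Hence $\ell<4N$. ∎

By the two lemmas, the NFT for $R_M$ is verifiable exactly when $M$ halts on finitely many inputs. This proves (a).

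For (b), allow only the input $0$ in the initial configuration. Both lemmas remain valid. Now $|L_M|\le1$, so the NFT is always verifiable. If an algorithm produced an equivalent 2t-DFA, say with $N$ states, we could decide whether $M$ halts on $0$ by inspecting all words shorter than $4N$. ∎

## 6. Proof of Theorem 4

The empty relation is trivial, so we may assume that every state of $T$ is reachable and co-reachable. Let $T$ have $n$ states and relation $R$. Let $s\ge1$ bound the output length of its transitions.

### Bounded trailing gives bounded cuts

Sufficiency of bounded trailing is proved in [2]. We show how it follows from Theorem 1. Let $\tau$ be a trailing bound, and let $R_q$ be the relation accepted by $T$ from state $q$.

Given $(ax,w)\in R$, let $y$ be the shortest prefix of $w{\dashv}$ that is not a prefix of the output of any run from $q_0$ on $a$. Write $y=y_0\gamma$ with $\gamma\in\bar\Gamma$. Then $R[a,y]$ is the union of the sets $R_q[\varepsilon,v]$, taken over the runs $q_0\xrightarrow{a/u}q$ with $y=uv$.

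Consider such a run $\pi$ with $R_q[\varepsilon,v]\ne\emptyset$. It extends to an accepting run whose output begins with $y_0$.

By minimality of $y$, some run $\pi'$ on $a$ has an output that begins with $y_0$. Let $a_1$ be the longest prefix of $a$ on which $\pi'$ writes at most $|y_0|$ letters. On $a_1$ it writes at least $|y_0|-s$ letters. By bounded trailing, $\pi$ writes at least $|y_0|-s-\tau$ letters on $a_1$. Hence $|v|\le s+\tau+1$.

So the chosen residuals $R[a,y]$ are unions of sets from a fixed finite list. There are finitely many of them, which gives condition 2.

### Necessity

We streamline the nested pumping argument of [2] and carry it one cycle further. Suppose that an $N$-state 2t-DFA $A$ recognizes $R$ and that $T$ has unbounded trailing. We find $k$ distinct outputs with infinitely many common inputs.

*Constants.* Let $\mathcal L_\ell$ consist of $\emptyset$ and the languages $\{x:(x{\dashv},z)\in A_q\}$, for all states $q$ of $A$ and all $z$ with $|z|\le\ell+1$. This is a finite family of regular languages. Let $\sim_\ell$ be the intersection of their Nerode congruences, and let $d(\ell)$ be its index. The congruence $\sim_\ell$ becomes finer as $\ell$ grows. Define
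$$\ell_0=sn,\qquad e_i=n\,d(\ell_{i-1})+1,\qquad \ell_i=\ell_{i-1}+se_i.$$
Take runs as in (T) with $|v|\ge\ell_k+(n+1)N$. Let $v_0$ be $v$ without its last $(n+1)N$ letters.

*The automaton must keep up with the leading run.* An NFT has finitely many outputs on each input. So no accepting computation of $A$ makes $N$ consecutive moves that read letters of $\Gamma$.

Complete the first run of (T) along a shortest path, so that $|b_1|<n$, and run $A$ on $(ab_1,uvw_1)$. Once $A$ has read $a$, at most $n$ input moves remain. So at most $(n+1)N$ letters of $uvw_1$ are unread, and $A$ has already read $uv_0$.

For an output word $w$ put $L(w)=\{x:(ax,w)\in R\}$. We claim:
$$y\text{ a prefix of }uv_0,\quad z\in\Gamma^{\le\ell}\quad\Longrightarrow\quad L(yz)\in\mathcal L_\ell. \tag{‡}$$
Indeed, by determinism, the computation of $A$ on $(ax,yz)$ passes through $(a',y)$ for a prefix $a'$ of $a$. Follow it from there until it rejects or has read $a$. This part does not depend on $x$, and it leaves a suffix of $z{\dashv}$ on the output tape. This proves (‡).

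*Cycles in the trailing run.* Follow the second run of (T) from $q_2$ until it has written $v_0$, and complete it along a shortest path to a final state. The resulting run $\rho$ has output $v_0z_0$ with $|z_0|\le\ell_0$.

We choose disjoint cycles $\lambda_1,\dots,\lambda_k$ in $\rho$, from right to left, with three properties:

- $\lambda_i$ has nonempty output;
- the input prefixes of $\rho$ at the start and at the end of $\lambda_i$ are $\sim_{\ell_{i-1}}$-equivalent;
- $\rho$ writes at most $\ell_i$ letters from the start of $\lambda_i$ on.

To find $\lambda_i$, take the last $e_i$ transitions with nonempty output before $\lambda_{i-1}$, or before the end of $\rho$ if $i=1$. They exist because $|v_0|\ge\ell_{i-1}+se_i$. Two of them start in the same state of $T$ after $\sim_{\ell_{i-1}}$-equivalent input prefixes. Let $\lambda_i$ be the segment between these two starting points.

For $0\le j<k$, let $(x_j,o_j)$ be the label of $\rho$ with $\lambda_1,\dots,\lambda_j$ deleted. Then $x_j\in L(uo_j)$, and the $k$ words $uo_j$ have distinct lengths. Each $uo_j$ is a prefix of $uv_0$ followed by at most $\ell_j$ letters. So $L(uo_j)\in\mathcal L_{\ell_j}$ by (‡).

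The cycles are deleted from right to left, so $x_i\sim_{\ell_{i-1}}x_{i-1}$ for $1\le i<k$. Hence $x_{k-1}\sim_{\ell_j}x_j$ for every $j<k$.

Repeating $\lambda_k$, which reads a nonempty input, gives infinitely many words $x\sim_{\ell_{k-1}}x_{k-1}$. Each of them lies in $L(uo_j)$ for every $j<k$. Thus $uo_0,\dots,uo_{k-1}$ have infinitely many common inputs $ax$, a contradiction. ∎
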